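# On the minimum time for initialisation by finite demolition single shot readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** A readout that flips the measured system at a finite rate can still prepare it with high fidelity, at the price of repeated attempts. We determine this price for a two-level emitter observed by photon counting, allowing every protocol that uses photon arrival times to decide when to accept and when to reset. An explicit series bounds the mean time needed to reach infidelity $\varepsilon$. A two-threshold rule attains the bound up to a factor $r$ in $\varepsilon$ and a controlled switching correction, where $r$ is the ratio of bright to dark count rates. As $\varepsilon\to0$ we find the minimum time up to a constant factor, and its logarithm grows as $\ln^2(1/\varepsilon)/(2\ln r)$. Counting photons in $K$ time bins multiplies this logarithm by $1+1/K$, so the usual count threshold is quadratically slower than the optimum. In a published model of nuclear spin readout with the NV centre, 99.99% fidelity takes at most 0.41 s with arrival times and more than 5000 s with any fixed counting window.

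## I. Introduction and background

A projective measurement leaves the system in the state that it reports, and single shot readout is therefore a standard way to initialise spins and charge states of colour centres [1–3]. A real measurement also induces transitions. The reported state may then be lost before the measurement ends, and initialisation has to be judged by the *final* state.

Zahedian et al. [4] derived the photon count distributions conditioned on the final state. They optimised the counting window and the count threshold numerically for the shortest preparation time at a target fidelity, and left the use of arrival times as an open question. Real-time initialisation has been demonstrated by stopping at a preset number of photons [5], by thresholding repeated probe pulses [6], and with Bayesian feedback [7,8].

More is known about reading out the *initial* state. Time-resolved filters and adaptive stopping are established tools [9–11]. Lee et al. [12] recently cast the optimal sequential test between two Poisson rates [13] as a sequence of deadlines, with decay included as a leading-order correction. Bugu [14] obtained the exact error floor set by relaxation under Gaussian noise. To our knowledge, no earlier work gives the minimum time for preparing a final state once switching dominates the error.

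In this work we bound that time from both sides over all protocols, and we prove how much is lost by the protocols of Refs. [4,5]. The exponent $1/(2\ln r)$ that appears is known from the left tail of the exponential functional of a Poisson process [15,16] and from the related equation of de Bruijn [17]. The new points are that it limits every adaptive protocol, the matching bounds on the time itself, and the penalty for finite time resolution.

## II. Theory

We use the model of Ref. [4]. The system leaves the dark state $|0\rangle$ at rate $\gamma_0\ge0$ and the bright target state $|1\rangle$ at rate $\gamma_1>0$. The detector clicks at rate $\lambda_0>0$ or $\lambda_1>\lambda_0$, respectively. We write

$$\Delta=\lambda_1-\lambda_0,\qquad r=1/q=\lambda_1/\lambda_0,\qquad L=\ln(1/\varepsilon).$$

Throughout, we assume that the measurement is faster than the switching: $\gamma_0\le\Delta$ and $2\gamma_1<\Delta^2/\lambda_0$.

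A *reset* takes time $t_0>0$ and leaves the system dark with odds $x_0\in(0,\infty)$, independently of the past. A *protocol* starts with a reset and then probes the system. At any moment it may reset again or accept, using the whole record and any independent randomness. Its infidelity is the probability that the system is dark at acceptance. We denote by $\mathcal T_*(\varepsilon)$ the infimum of the mean duration, resets included, over protocols with infidelity at most $\varepsilon$.

Let $x$ be the posterior odds of dark against bright. By Bayes' rule [18], a click maps $x$ to $qx$, and between clicks

$$\dot x=f(x)=\gamma_1+(\Delta+\gamma_1-\gamma_0)x-\gamma_0x^2. \tag{1}$$

Clicks arrive with conditional rate $(\lambda_1+\lambda_0x)/(1+x)\le\lambda_1$. A protocol that accepts at time $\tau$ has infidelity $\mathbb E[x_\tau/(1+x_\tau)]$.

### Bounds at finite infidelity

Define the relative entropy rates $D_1=\lambda_1\ln r-\Delta$ and $D_0=\Delta-\lambda_0\ln r$, and the rates

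$$\alpha_n=\lambda_1(r^n-1)-n\Delta-(n+1)\gamma_1+n\gamma_0 .$$

These are positive for $n\ge1$, because $\alpha_n$ is convex in $n$ and $\alpha_0<0<\alpha_1$. The cost of switching is carried by the series

$$\Phi(x)=\sum_{n\ge1}\frac{c_n}{x^n},\qquad c_n=\rho_1\cdots\rho_n,\qquad \rho_n=\frac{\max(n-1,1)\,\gamma_1}{\alpha_n+(n+2)\gamma_0\rho_{n+1}}. \tag{2}$$

Any positive solution $(\rho_n)$ may be used, and one exists (Appendix A). It satisfies

$$c_n\le\frac{(n-1)!\,\gamma_1^n}{\alpha_1\cdots\alpha_n},$$

with equality for $\gamma_0=0$, so $\Phi$ converges for all $x>0$.

Now take the convex function

$$v(x)=\frac{\ln(1/x)+\Phi(x)}{D_1}+\frac{x\ln x}{D_0}$$

and subtract its tangent at a point $x_1>x_0$:

$$g(x)=v(x)-v(x_1)-v'(x_1)(x-x_1)\quad(x\le x_1),\qquad g(x)=0\quad(x>x_1).$$

Set $W(x)=g(x)/(1+x)$, and fix $x_1$ by the condition $W(x_0)=t_0$. Finally, define the remainder

$$R(x)=\frac{\gamma_0(1+2c_1)}{D_1}+(\gamma_1-\gamma_0x)\left[\frac{\ln x-1}{D_1}+\frac{\ln x+1+x}{D_0}+\beta\right], \tag{3}$$

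where $\beta=v(x_1)-(1+x_1)v'(x_1)$.

**Theorem 1.** *Let $\bar\varepsilon=\varepsilon/(1-\varepsilon)<x_0$. Choose $\eta_\pm\ge0$ such that $R(x)\le\eta_+(1+x)$ on $(0,x_1]$ and $R(x)\ge-\eta_-(1+x)$ on $[\bar\varepsilon,x_1]$. Then*

$$\frac{W(\bar\varepsilon)}{1+\eta_+}\le\mathcal T_*(\varepsilon)\le\frac{W(\bar\varepsilon/r)}{1-\eta_-}, \tag{4}$$

*where the upper bound requires $\eta_-<1$. The two-threshold rule, which accepts as soon as $x\le\bar\varepsilon$ and resets whenever $x$ reaches $x_1$, satisfies the upper bound.*

For slow switching, $\eta_+=O(\gamma_0+\gamma_1)$ and $\eta_-=O((\gamma_0+\gamma_1)L)$. Up to these corrections, the rule reaches infidelity $\varepsilon$ at least as fast as any protocol reaches $\varepsilon/r$. The logarithmic terms of $v$ are the familiar cost of a sequential test [13]. The series $\Phi$ takes over when $\varepsilon$ falls well below $\gamma_1/\alpha_1\approx\gamma_1\lambda_0/\Delta^2$.

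### The high-fidelity limit

At fixed rates and small $\varepsilon$, the factor $r$ in Eq. (4) can be removed.

**Theorem 2.** *There are constants $c,C>0$, depending on the rates, $x_0$ and $t_0$ but not on $\varepsilon$, such that for all sufficiently small $\varepsilon$*

$$c\,G(\varepsilon)\le\mathcal T_*(\varepsilon)\le C\,G(\varepsilon),\qquad G(\varepsilon)=\max_{n\ge0}\ n!\left(\frac{\gamma_1}{\lambda_1\varepsilon}\right)^{n}r^{-n(n+1)/2}. \tag{5}$$

*In particular,*

$$\ln\mathcal T_*(\varepsilon)=\frac{L^2}{2\ln r}+\frac{L\ln L}{\ln r}+O(L). \tag{6}$$

The proof in Appendix B also identifies successful records. A flip to the dark state followed by $k$ background clicks is suppressed by $r^{-k}$. The gap before the $k$-th last click may therefore be about $r$ times longer than the gap after it. The state is heralded by an accelerating burst of about $L/\ln r$ photons.

### Counting in time bins

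A *$K$-bin protocol* probes, after each reset, for $K$ consecutive intervals whose lengths are chosen before the attempt. It records only the $K$ counts and then accepts or resets. The lengths and the acceptance rule are arbitrary and may change between attempts. Let $\mathcal T_K(\varepsilon)$ be the infimum of the mean duration in this class. The protocol of Ref. [4] has $K=1$.

**Theorem 3.** *For every fixed $K\ge1$,*

$$\ln\mathcal T_K(\varepsilon)=\left(1+\frac1K\right)\frac{L^2}{2\ln r}+O(L\ln L). \tag{7}$$

*The lower bound for $K=1$ also holds for protocols that accept at the $\nu$-th click if it arrives before a timeout, as in Ref. [5], for any $\nu$ and any timeout.*

Hence $\mathcal T_K=\mathcal T_*^{\,1+1/K+o(1)}$. Arrival times reduce the cost of the count threshold to its square root, in the sense of the exponent, and no fixed number of bins achieves this. The proof is in Appendix C.

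## III. Results

### Nuclear spin readout at room temperature

We take the nuclear spin parameters of Ref. [4]: $\lambda_1=100$ kHz, $\lambda_0=70$ kHz and $\gamma_0=\gamma_1=10$ Hz. We assume a randomising reset with $x_0=1$ and $t_0=50\ \mu$s, the radio-frequency pulse time quoted there. All numbers below are direct evaluations of the formulas.

With times in ms, $D_1=5.667$ and $D_0=5.033$, and

$$\alpha_1,\ldots,\alpha_6=12.85,\ 44.07,\ 101.5,\ 196.5,\ 345.0,\ 570.0 .$$

The $\gamma_0$ term in Eq. (2) changes each $\rho_n$ by less than one part in $10^6$. The reset threshold is $x_1=2.034$, which gives $\beta=-0.606$. Equation (3) allows $\eta_+=0.003$ and $\eta_-=0.04$ for all $\varepsilon\ge10^{-4}$. For small $x$ we have $g(x)\approx[\ln(1/x)+\Phi(x)]/D_1+0.353$. Theorem 1 gives the following mean times, rounded outwards.

| Infidelity $\varepsilon$ | Every protocol needs at least | The two-threshold rule needs at most |
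|---|---|---|
| $10^{-2}$ | 1.1 ms | 1.3 ms |
| $10^{-3}$ | 1.7 ms | 2.0 ms |
| $3\times10^{-4}$ | 2.9 ms | 5.0 ms |
| $10^{-4}$ | 53 ms | 410 ms |

The last row uses $\Phi(\bar\varepsilon)\approx292$ and $\Phi(\bar\varepsilon/r)\approx2207$.

Appendix D shows that repeating any fixed counting window, with any set of accepted counts, takes more than **5000 s** on average to reach $\varepsilon=10^{-4}$. In this model, arrival times therefore shorten the preparation by a factor above $10^4$, with the same count rates and switching rates.

### Charge state and electron spin readout

In these readouts the laser power is a further control, and it changes all four rates [3,4]. The lower bound of Theorem 2 remains valid when the power is modulated by arbitrary feedback. One replaces $\gamma_1/\lambda_1$ by its smallest value over the available powers, and $r$ by its largest value (Appendix B).

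By Eq. (6), the leading cost then depends only on the contrast $r$. Reducing the switching rate by a constant factor affects only the $O(L)$ term, whereas reducing the background lowers the $L^2$ term.

## IV. Conclusion

We have determined the mean time for initialisation by finite demolition photon counting up to a constant factor at high fidelity, and bounded it explicitly at finite fidelity. This answers the question about arrival times raised in Ref. [4]: they halve the leading exponent of the preparation time. A controller that tracks one number and compares it with two thresholds comes close to the limit.

The constants in Theorem 2 are not uniform in the rates, so Theorem 1 is the appropriate tool for a given device. We have not shown that the two-threshold rule is exactly optimal. The model excludes coherent control between resets, detector dead time, afterpulsing, antibunching and feedback latency. These effects would modify the results once the required gaps between photons approach the corresponding time scales.

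## Appendix A: Derivation of the bounds at finite infidelity

**Existence of the parameters.** Set $\rho_{N+1}=0$ and solve Eq. (2) downwards. Each $\rho_n$ lies in $[0,\max(n-1,1)\gamma_1/\alpha_n]$, so a diagonal subsequence converges as $N\to\infty$. The limit solves Eq. (2) and is therefore positive.

Next, $g(x_0)=\int_{x_0}^{x_1}(y-x_0)v''(y)\,dy$ and $v''(y)\ge1/(D_0y)$. Thus $g(x_0)$ increases from $0$ to $\infty$ with $x_1$, and $x_1$ is uniquely determined.

**The generator.** We have $f(x)+\lambda_1+\lambda_0x=(1+x)(\gamma_1+\lambda_1-\gamma_0x)$. The generator of the odds process therefore maps $u(x)/(1+x)$ to $\mathcal Au(x)/(1+x)$, where

$$\mathcal Au=f(x)u'(x)+(\gamma_0x-\gamma_1-\lambda_1)u(x)+\lambda_1u(qx).$$

With $\varphi=\gamma_1-\gamma_0x$, substitution gives

$$\begin{aligned}
\mathcal A1&=-\varphi,\qquad \mathcal Ax=\varphi,\\
\mathcal Ax^{-n}&=-n\gamma_1x^{-n-1}+\alpha_nx^{-n}+(n+1)\gamma_0x^{-n+1},\\
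\mathcal A\ln(1/x)&=-\gamma_1/x+D_1+\gamma_0+\varphi\,(\ln x-1),\\
\mathcal A(x\ln x)&=D_0x+\varphi\,(\ln x+1+x).
\end{aligned}$$

Equation (2) is equivalent to

$$\alpha_1c_1+3\gamma_0c_2=\gamma_1,\qquad \alpha_nc_n+(n+2)\gamma_0c_{n+1}=(n-1)\gamma_1c_{n-1}\quad(n\ge2).$$

Hence $\mathcal A\Phi=\gamma_1/x+2\gamma_0c_1$, which cancels the singular term of $\mathcal A\ln(1/x)$. Adding the contributions,

$$\mathcal Ag=1+x+R(x)\qquad(0<x\le x_1). \tag{A1}$$

The function $g$ is convex, nonincreasing and continuously differentiable. For $x>x_1$,

$$\mathcal Ag(x)=\lambda_1g(qx)\le\lambda_1g(qx_1)=\mathcal Ag(x_1).$$

Consequently $\mathcal Ag\le(1+\eta_+)(1+x)$ for all $x>0$.

**Lower bound.** During probing, $W(x_t)$ has drift at most $1+\eta_+$. The first reset gives $W=t_0$, and each later reset raises $W$ by at most $t_0$, since $W\ge0$. Apply Dynkin's formula up to the $k$-th click, the $k$-th reset or probing time $k$, whichever comes first. Letting $k\to\infty$ and using Fatou's lemma gives

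$$\mathbb E\,W(x_\tau)\le(1+\eta_+)\,\mathbb E\tau .$$

As a function of $p=x/(1+x)$, $W=(1-p)\,g(p/(1-p))$ is convex and nonincreasing. Jensen's inequality and $\mathbb Ep_\tau\le\varepsilon$ give $\mathbb E\,W(x_\tau)\ge W(\bar\varepsilon)$.

**Upper bound.** Under the two-threshold rule, $x$ lies in $(\bar\varepsilon,x_1]$ before acceptance and in $[q\bar\varepsilon,\bar\varepsilon]$ at acceptance. The infidelity is thus at most $\varepsilon$, and $W\le W(q\bar\varepsilon)$ at all times.

By Eq. (A1), the drift of $W$ is at least $1-\eta_-$. Every reset raises $W$ from $0$ to $t_0$. Dynkin's formula with a truncated probing time, followed by monotone convergence, gives $(1-\eta_-)\mathbb E\tau\le W(q\bar\varepsilon)$. ∎

## Appendix B: Derivation of the high-fidelity limit

Let $G_n$ be the $n$-th term in Eq. (5), so that $G_n/G_{n-1}=n\gamma_1q^n/(\lambda_1\varepsilon)$. The maximising index tends to infinity as $\varepsilon\to0$. Comparing it with its two neighbours gives

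$$\frac{\lambda_1\varepsilon}{\gamma_1}\le nq^n\le\frac{r\lambda_1\varepsilon}{\gamma_1}. \tag{B1}$$

Thus $n=(L+\ln L)/\ln r+O(1)$, and Stirling's formula turns Eq. (5) into Eq. (6).

**Lower bound.** Put $x_c=\min\{x_0,(\Delta+\gamma_1-\gamma_0)/\gamma_0\}$, with the second entry infinite if $\gamma_0=0$. Then $f\ge\gamma_1$ on $(0,x_c]$.

Consider a protocol of finite mean duration $\mathcal T$. Let $Z(y)$ be the expected number of clicks that occur while $x\le y$. Clearly $Z\le\lambda_1\mathcal T$.

A level $s<x_c$ can be crossed downwards only by a click from a value at most $rs$. The expected number of such crossings is therefore at most $Z(rs)$. The process starts above $s$, so it makes no more upward than downward crossings. The time spent in $(0,y]$ is the integral over $s$ of the number of upward passages of the flow through $s$, divided by the speed $f(s)$. Hence

$$Z(y)\le\frac{\lambda_1}{\gamma_1}\int_0^yZ(rs)\,ds\qquad(y<x_c). \tag{B2}$$

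The integral operator in Eq. (B2) maps

$$\psi_n(y)=\frac{(\lambda_1y/\gamma_1)^n\,r^{n(n-1)/2}}{n!}$$

to $\psi_{n+1}$. Let $\kappa=\max_{n\ge0}1/\psi_n(x_c)$, which is finite and at least $1$. Then $Z(y)\le\kappa\lambda_1\mathcal T\psi_n(y)$ for all $n$ and $y$. For $y\ge x_c$ this follows from the choice of $\kappa$, and for $y<x_c$ by induction on $n$.

Accepting with $x_\tau\le y<x_c$ requires a downward crossing of $y$. For $n\ge1$ we obtain

$$\mathbb P(x_\tau\le y)\le Z(ry)\le(y/y_*)^n,\qquad y_*=\varepsilon\left(\frac{G_n}{\kappa\lambda_1\mathcal T}\right)^{1/n}.$$

With $y'=\min(y_*,x_c)$, integration gives

$$\varepsilon\ge\frac{\mathbb E\min(x_\tau,y')}{1+y'}\ge\frac{n}{n+1}\,\frac{y'}{1+y'} .$$

If $\varepsilon<x_c/(2+2x_c)$, this forces $y'=y_*\le(1+1/n)\varepsilon/(1-2\varepsilon)$. Therefore

$$\mathcal T\ge\frac{(1-2\varepsilon)^n\,G_n}{e\,\kappa\lambda_1}.$$

At the maximising index, $(1-2\varepsilon)^n\to1$, which proves the lower bound.

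The argument uses only three facts:

- A click divides $x$ by at most $r$.
- Below a fixed level $x_c>0$, $\dot x$ is at least $\gamma_1/\lambda_1$ times the click rate.
- The click rate is bounded.

It therefore also applies to feedback-controlled rates that satisfy these conditions uniformly.

**Upper bound.** After each reset, probe for at most $t_1=4/\Delta$ and accept as soon as $x\le\varepsilon$. Let $n$ be the maximising index and $\mu=\Delta+\gamma_1$.

Consider the first $n$ clicks of an attempt. Let $h_k$ be the gap before the $k$-th last of them, and $H_k=h_1+\dots+h_k$. Since $f(x)\le\gamma_1+\mu x$, the odds just after the last click obey

$$x\le x_0q^ne^{\mu H_n}+\gamma_1\sum_{k=1}^nq^kh_ke^{\mu H_k}. \tag{B3}$$

Substitute $\gamma_1q^kh_k=\varepsilon u_k$, and restrict $u$ to the simplex $u_k\ge0$, $\sum_ku_k\le1-\delta$. By Eq. (B1), $h_k\le(n/\lambda_1)q^{n-k}u_k$. Uniform averages over the simplex satisfy $\langle u_k\rangle\le1/n$ and $\langle u_ju_k\rangle\le2/n^2$. Summing the geometric series,

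$$\langle H_n\rangle\le\frac1\Delta,\qquad\Big\langle\sum_ku_kH_k\Big\rangle\le\frac{2\lambda_1}{n\Delta^2}.$$

By Markov's inequality, on at least half of the simplex both quantities are at most four times these bounds. There $H_n\le t_1$ and $e^{\mu H_k}\le1+\mu e^{\mu t_1}H_k$. Equations (B1) and (B3) then give

$$x\le\varepsilon\left(1-\delta+\frac{C_1}{n}\right),\qquad C_1=e^{\mu t_1}\left(\frac{x_0r\lambda_1}{\gamma_1}+\frac{8\mu\lambda_1}{\Delta^2}\right).$$

Choose $\delta=C_1/n$, which is below $1/2$ for small $\varepsilon$. All these records lead to acceptance.

Their volume in the variables $h_k$ is at least $(1-\delta)^n/(2\lambda_1^nG)$. Their probability density, counting only paths that stay bright, is at least $\lambda_1^ne^{-(\lambda_1+\gamma_1)t_1}/(1+x_0)$. Since $(1-\delta)^n\ge e^{-2C_1}$, each attempt succeeds with probability at least a constant times $1/G$. Each attempt lasts at most $t_0+t_1$. ∎

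## Appendix C: Derivation of the cost of counting in time bins

Fix a unit of time. Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and of the bins. Number the bins backwards from the end of the attempt. Bin $k$ has width $w_k$ and count $n_k$. Put $s_k=w_1+\dots+w_k$ and $N_k=n_1+\dots+n_k$, with $s_0=N_0=0$.

**Upper bound.** Let $m=\lceil K^{-1}\log_r(4x_0/\varepsilon)\rceil$ and $w_k=\varepsilon r^{(k-1)m}/(4K\gamma_1)$. Accept if every count equals $m$. Then $s_K=O(\varepsilon^{1/K})$. As in Eq. (B3), every accepted record has

$$x\le e^{\mu s_K}\Big(x_0q^{Km}+\gamma_1\sum_kw_kq^{(k-1)m}\Big)\le\varepsilon$$

for small $\varepsilon$. The success probability is at least $c\prod_k(\lambda_1w_k)^m/m!$. The negative logarithm of this quantity is

$$KmL-\tfrac12K(K-1)m^2\ln r+O(L\ln L),$$

which equals the right side of Eq. (7).

For the lower bound, let $p$ be the probability that the final state is dark, given the counts.

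**Lemma 1.** *If $s_{k-1}\le1$, then $p\ge c\,q^{N_{k-1}}\min\{1,w_k/(n_k+1)\}$. If $s_K\le1$, then $p\ge c\,q^{N_K}$.*

*Proof.* Put $h=q\min\{1,w_k/(n_k+1)\}$, and condition on the hidden path until a time $s_{k-1}+h$ before the end. With conditional probability at least $ch$, the path is dark throughout the last $k-1$ bins and at the end. Compare the likelihood of the counts under such a continuation with that under any other continuation.

- In a bin $j<k$, the Poisson mean is $\lambda_0w_j$ instead of a value in $[\lambda_0w_j,\lambda_1w_j]$. The likelihood ratio is at least $q^{n_j}$.
- In bin $k$, the two means differ by at most $\Delta h$ and are at least $\lambda_0w_k$. The ratio is at least $e^{-\Delta}\,(1-1/(n_k+1))^{n_k}\ge e^{-\Delta-1}$.
- Earlier bins are unaffected.

Averaging over the earlier path proves the first claim. For the second, make the same comparison with the path that is dark during the whole attempt, which has probability at least $c$. ∎

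**Lower bound.** Call a count vector *good* if $p\le2\varepsilon$. Put $M=L/\ln r$ and $M'=M-2\log_rM$, and let $\varepsilon$ be small. We claim that a good vector has a first index $k$ with $N_k>M'$, and that

$$w_j\le C(n_j+1)\,r^{N_{j-1}-M}\qquad(j\le k). \tag{C1}$$

Suppose that $s_{j-1}\le1$ and $N_{j-1}\le M'$. Lemma 1 gives

$$\min\{1,w_j/(n_j+1)\}\le Cr^{N_{j-1}-M}\le C/M^2<1,$$

which proves Eq. (C1) for this $j$. If also $N_j\le M'$, summing the widths gives $s_j\le C(M+K)/M^2\le1$, and the induction continues. If it ended with $N_K\le M'$, Lemma 1 would give $p\ge cM^2\varepsilon>2\varepsilon$, a contradiction. This proves the claim.

Given the hidden path, the counts are independent. By Eq. (C1), the count $n_j$ has probability at most

$$\frac{(\lambda_1w_j)^{n_j}}{n_j!}\le\big(2eC\lambda_1r^{N_{j-1}-M}\big)^{n_j}\le2^{-n_j}\,q^{\,n_j(M'-N_{j-1})}.$$

Set $d_j=n_j$ for $j<k$ and $d_k=M'-N_{k-1}\le n_k$, so that $\sum_jd_j=M'$. By the Cauchy–Schwarz inequality,

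$$\sum_{j\le k}n_j(M'-N_{j-1})\ge\frac12\Big(M'^2+\sum_jd_j^2\Big)\ge\Big(1+\frac1K\Big)\frac{M'^2}{2}.$$

Summing over $k$ and $n_1,\dots,n_k$ shows that, for any choice of bins, an attempt is good with probability at most

$$P_g=K\,2^K\,q^{(1+1/K)M'^2/2}.$$

By Markov's inequality, the accepted attempt is good with probability at least $1/2$. The expected number of attempts is thus at least $1/(2P_g)$. Each costs at least $t_0$, which proves Eq. (7).

**Stopping at the $\nu$-th click.** Given that this click occurs at time $t$, the odds are $q$ times those for a single bin of width $t$ with $\nu-1$ counts. A good outcome thus has single-bin probability $p\le2r\varepsilon$. The claim above, with $K=1$ and $r\varepsilon$ in place of $\varepsilon$, gives $\nu\ge M-O(\ln M)$ and $t\le C\nu\varepsilon$.

The probability of $\nu$ clicks within this time is at most $(eC\lambda_1\varepsilon)^\nu\le\exp[-L^2/\ln r+O(L\ln L)]$. The same count of attempts completes the proof. ∎

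## Appendix D: Photon counting with a fixed window for the nuclear spin

Take the parameters of Sec. III, with $\gamma=10$ Hz and $\varepsilon=10^{-4}$. Consider a window of length $T$ and a set $A$ of accepted counts with infidelity at most $\varepsilon$. Let $P$ be the acceptance probability. We show that $P<10^{-8}$, so that the mean duration exceeds $t_0/10^{-8}=5000$ s.

Let $d$ be the time spent dark, and put $t=T-d$, $z=2\gamma\sqrt{td}$ and $m=\lambda_1T$. Given $d$, the count is Poisson with mean $m-\Delta d$. The joint densities of $d$ and the final state are [3,4]

$$\begin{aligned}
\text{bright:}&\quad\tfrac12e^{-\gamma T}\big[\delta(d)+\gamma I_0(z)+\gamma\sqrt{t/d}\,I_1(z)\big],\\
\text{dark:}&\quad\tfrac12e^{-\gamma T}\big[\delta(t)+\gamma I_0(z)+\gamma\sqrt{d/t}\,I_1(z)\big],
\end{aligned}$$

where $I_0$ and $I_1$ are modified Bessel functions. Since $I_1\le\min(1,z/2)\,I_0$, the continuous part of the bright density is at most $1+\min(\gamma T,\sqrt{t/d})$ times the dark density.

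**Long windows, $\gamma T>100$.** For $d\ge T/100$ this factor is at most $11$. Bounding the remaining paths with $I_0(z)\le e^z$ gives

$$P\le12\varepsilon P+e^{-\gamma T}\Big[1+\frac{\gamma T}{100}(1+\gamma T)e^{\gamma T/5}\Big].$$

Hence $P<10^{-30}$.

**Short windows, $\gamma T\le100$.** Let $S_n=\frac12e^{-\gamma T}\mathrm{Poiss}(n;m)$ be the probability of staying bright and giving $n$ counts, and let $S=\sum_{n\in A}S_n$. Then $P\le S+102\,\varepsilon P$. It follows that $S\ge0.989P$, and the probability of accepting a dark state is at most $1.012\times10^{-4}S$.

Let $\theta_nS_n$ be the probability of ending dark with $n$ counts. We use $I_0\ge1$ and the identity $\int_0^m\mathrm{Poiss}(n;m')\,dm'=\sum_{j>n}\mathrm{Poiss}(j;m)$. These give

$$\theta_n\ge y+\frac\gamma\Delta\max(1-y,0)\sum_{j\ge1}\frac{m^j\,n!}{(n+j)!},\qquad y=q^ne^{(1-q)m}.$$

By Markov's inequality, the counts with $\theta_n\le1.1\times10^{-4}$ carry at least $0.08\,S$. Hence $P\le6.4\sum\mathrm{Poiss}(n;m)$, summed over these counts. They satisfy two conditions.

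- The bound $y\le1.1\times10^{-4}$ forces $n\ge26$ and $m\le1.19n-30.3$.
- The series must be below $0.3301$. It is at least $u+u^2+u^3$ with $u=m/(n+3)$, which forces $m\le0.253(n+3)$.

The probability $\mathrm{Poiss}(n;m)$ increases with $m$ for $m<n$. By the first condition, the terms with $26\le n\le32$ total less than $10^{-10}$. By the second, the term $n=33$ is below $5.9\times10^{-10}$, and the bounds for larger $n$ decrease by a factor of at most $0.59$ per step. The sum is below $1.55\times10^{-9}$, so $P<10^{-8}$. ∎
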